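\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}
\usepackage[capitalise]{cleveref}

\newcommand{\nn}{\nonumber}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hhchpt}{HH$\chi$PT}

\title{\boldmath Radiative Semileptonic $b$-Hadron Decays to All Orders in the Photon Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive a dispersive representation of the hadronic amplitudes for radiative semileptonic
$b\to c$ decays, valid for any spin and without expanding in the photon energy. It fixes every
structure-dependent form factor of Heavy Quark Effective Theory (HQET) in terms of
non-radiative Isgur-Wise functions and on-shell photon couplings. Such a statement was
previously available for the first two orders of the soft expansion. The one dynamical
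assumption is a weak bound on the high-energy growth of the amplitude, and the representation
extends to finite quark masses. We obtain the contact terms that first appear at third order, a
bound on the error of the soft expansion, and sum rules for the charge and magnetic moment of the
light degrees of freedom. We also show that $\bar B\to(D_1,D_2^*)\ell\bar\nu\gamma$ has eight
independent form factors rather than ten.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
For $m_{b,c}\gg\Lambda_{QCD}$, the light degrees of freedom of a heavy hadron are sensitive to
the velocity of the heavy quark but not to its spin or flavor~\cite{IW}. This heavy quark symmetry
(HQS) reduces the form factors of semileptonic $b\to c$ decays to a few Isgur-Wise (IW) functions
of $w=v\cdot v'$. When a photon of momentum $k$ is also emitted, the amplitude involves
\emph{structure-dependent} (SD) functions of $w$, $v\cdot k$ and $v'\cdot k$. These are needed to
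describe radiative decays at Belle~II and LHCb, both as signals and as backgrounds.

The SD functions were classified by Papucci, Trickle and Wise for $\bar B\to D^{(*)}$~\cite{PTW},
and by Cima and Papucci for $\bar B\to D^{**}$ and
$\Lambda_b\to\Lambda_c,\Lambda_{c1}^{(*)}$~\cite{CP}. By matching onto Heavy Hadron Chiral
Perturbation Theory (\hhchpt), ref.~\cite{CP} showed that the $\cO(k^{-1})$ and $\cO(k^0)$ terms of
the amplitude are fixed by non-radiative IW functions and magnetic dipole moments. The matching
ceases to be predictive at $\cO(k)$, where contact operators multiplied by new functions of $w$
appear. For a $100$~MeV photon, the omitted terms were estimated there at about $30\%$ of the
$\cO(k^0)$ ones.

In this paper we show that these new functions are not independent, at $\cO(k)$ or at any higher
order. We write a dispersion relation in the photon energy, holding the hadron velocities and the
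photon \emph{direction} fixed. The photon then stays on its mass shell. Each intermediate state
contributes a non-radiative IW function times a real-photon coupling, and the single subtraction
constant is supplied by Low's theorem~\cite{Low}. The result, \cref{eq:main}, holds for all spins
and through the resonance region, and \cref{eq:finite} is its counterpart at finite quark masses.
Besides causality, completeness and the symmetries of QCD, we use one assumption on the growth of
the amplitude, stated in \cref{eq:H}.

The ingredients have a long history. Dispersion relations along a light-like direction go back to
ref.~\cite{GGT}, and the related infinite-momentum sum rules to ref.~\cite{FF}. Reconstructing an
amplitude along a line in momentum space is also the idea behind on-shell recursion~\cite{BCFW}.
Individual resonance poles were included in models of
$\bar B\to D\ell\bar\nu\gamma$~\cite{BK,BL}, and ref.~\cite{CP} kept the pole connecting the two
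$D^{**}$ doublets. Known HQET sum rules are quadratic in the IW
functions~\cite{Bjorken,IW91,Voloshin,Uraltsev} or in the photon couplings~\cite{ChowPirjol},
whereas ours are linear in each. To our knowledge, the representation below and its consequences
have not been given before.

The paper is organized as follows. In \cref{sec:HQET} we define the amplitude and count the SD
functions. \Cref{sec:disp} derives the dispersive representation, and \cref{sec:beyond} applies it
to baryons and mesons beyond sub-leading soft order. We conclude in \cref{sec:discussion}.

\section{HQET parameterization}
\label{sec:HQET}
We work at first order in the electromagnetic coupling and, except in \cref{sec:1overM}, at leading
order in $1/m_{b,c}$. Emission from the lepton and from the static quarks is then given exactly by
the non-radiative matrix element~\cite{PTW,CP}. We therefore consider only the light-quark current
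$J^\mu=\sum_{q}e_q\,\bar q\gamma^\mu q$.

The heavy quark spin enters through the overall factor $\bar u(v')\Gamma u(v)$, which we strip off.
What remains is a color source that moves with velocity $v$ up to the origin and with velocity $v'$
afterwards. In the presence of a straight source, the light degrees of freedom have eigenstates
$|n\rangle$ of energy $E_n$, spin $j_n$ and unit norm. The label $n$ includes multi-hadron states.
The weak current acts as an operator $U(v',v)$ localized at the origin, with
\begin{equation}
U(v',v)^\dagger=U(v,v'),\qquad U(v,v)=1 .
\label{eq:Uprop}
\end{equation}
Let $\vec u=u\hat z$, with $u=\sqrt{w^2-1}$, be the spatial part of $v'$ in the rest frame of $v$. We
relate the two rest frames by a boost along $z$. The matrix elements $U_{n'n}$ conserve the spin
projection on $z$, and they are the non-radiative IW functions. For the transitions out of the ground
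states, in the conventions of refs.~\cite{IW91,CP} and up to phases, the non-zero entries are
\begin{align}
\Lambda_b\to\Lambda_c,\ \Lambda_{c1}^{(*)}:&\quad \zeta,\quad \sqrt{w^2-1}\,\sigma,\nn\\
\bar B\to D^{(*)},\ D^{1/2^+},\ D^{3/2^+}:&\quad \sqrt{\tfrac{w+1}{2}}\,\xi,\quad
\sqrt{2(w-1)}\,\tau_{1/2},\quad \sqrt{w-1}\,(w+1)\,\tau_{3/2}.
\label{eq:IW}
\end{align}

The radiative amplitude between the multiplets $i$ and $f$ is the matrix in light-spin space
\begin{equation}
M(k)=i\int\dd^4x\,e^{ik\cdot x}\,\langle f|\,{\rm T}\{\epsilon\cdot J(x)\,U\}\,|i\rangle ,
\qquad k^2=\epsilon\cdot k=0 .
\label{eq:M}
\end{equation}
Since $M$ is linear in $\epsilon$, we may take $\epsilon$ real. We use the notation
\begin{equation}
\omega=v\cdot k,\qquad \omega'=v'\cdot k,\qquad
\cS=\frac{\epsilon\cdot v}{\omega}-\frac{\epsilon\cdot v'}{\omega'},
\end{equation}
and denote by $Q$ the charge of the light degrees of freedom. The amplitude of ref.~\cite{CP}
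corresponds to $-M$, and its $e_a$ to $-Q$. External states are treated as stable. This is exact for
the ground states in the static limit, and is the narrow-width approximation otherwise.

The number of SD functions follows from helicity counting. There are $2(2j_i+1)(2j_f+1)$
amplitudes. The reflection that leaves $v$, $v'$ and $k$ fixed reverses the photon helicity, so it
relates these amplitudes in pairs and leaves none unpaired. Hence
\begin{equation}
N_{SD}=(2j_i+1)(2j_f+1).
\label{eq:count}
\end{equation}
This reproduces the $1$, $3$, $4$ and $4$ functions found in ref.~\cite{CP} for $\Lambda_c$,
$\Lambda_{c1}^{(*)}$, $D^{(*)}$ and $D^{1/2^+}$. For $D^{3/2^+}$ it gives eight, whereas ten are listed
there. We derive the two missing identities in \cref{app:identities}.

\section{Dispersive representation}
\label{sec:disp}

\subsection{Preliminaries}
\label{sec:prelim}
\paragraph{Photon couplings.}
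In the rest frame of $v$, where the photon has direction $\hat k$, define
\begin{equation}
g_{n'n}=\int\dd^3x\;e^{-i(E_n-E_{n'})\hat k\cdot\vec x}\,
\langle n'|\epsilon\cdot J(0,\vec x)|n\rangle ,\qquad g_{nn'}=g_{n'n}^\dagger .
\label{eq:g}
\end{equation}
The same quantity in the rest frame of $v'$ is called $g'_{n'n}$. For $E_n>E_{n'}$, $e\,g_{n'n}$ is
the on-shell amplitude for $n\to n'\gamma$, and for $E_n<E_{n'}$ it is the absorption amplitude. It
is thus a finite sum of multipoles with constant coefficients and known angular dependence. Within
one multiplet it reduces to $Q\,\epsilon\cdot v$.

\paragraph{Soft terms.}
Near $k=0$ the only singularities of $M$ are the poles of the external multiplets,
$U_{fi}\,\epsilon\cdot J_{ii}/\omega-\epsilon\cdot J_{ff}\,U_{fi}/\omega'$. The elastic current is
$\epsilon\cdot J_{ii}=Q\,\epsilon\cdot v+i\omega\,\vec\mu_i\cdot\vec b+\cO(k^2)$, where
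$\vec b=\hat k\times\vec\epsilon$ and $e\vec\mu_i$ is the magnetic moment operator of the light degrees
of freedom. The poles satisfy the Ward identity up to $\cO(k^2)$, so the regular part of $M$ vanishes
at $k=0$. Therefore $M=M_{soft}+\cO(k)$, with
\begin{equation}
M_{soft}=Q\,\cS\,U_{fi}+i\left(U_{fi}\;\vec\mu_i\cdot\vec b-\vec\mu_f\cdot\vec b\,'\;U_{fi}\right),
\label{eq:soft}
\end{equation}
where $\vec b\,'$ is evaluated in the rest frame of $v'$. This is Low's theorem~\cite{Low,BKroll}, and
it summarizes the two soft orders obtained in ref.~\cite{CP}.

\paragraph{Growth condition.}
We study $M(\lambda)\equiv M(\lambda k)$ for real $\lambda$, at fixed $v$, $v'$, $k$ and $\epsilon$.
Positive $\lambda$ describes emission and negative $\lambda$ absorption. For an integer $s$, consider
the condition
\begin{equation}
({\rm H}_s):\qquad \int_{|\lambda|>\lambda_0}\dd\lambda\;\big|\lambda^{-s}M(\lambda)\big|^2<\infty
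\quad\text{for some }\lambda_0\text{ and all spin states.}
\label{eq:H}
\end{equation}
Our main result needs only $({\rm H}_1)$. The photon spectrum in the exclusive channel is
$\dd N/\dd\omega\propto\omega|M|^2$. Thus $({\rm H}_1)$ holds even if this spectrum \emph{grows} as
$\omega^{2-\delta}$ with $\delta>0$, and $({\rm H}_0)$ holds if it falls as any power. The strongest
condition that we will mention, $({\rm H}_{-1})$, states that the energy radiated in the exclusive
channel is finite.

An exclusive spectrum cannot exceed the inclusive one, which in perturbation theory behaves as
$1/\omega$ up to logarithms for $\omega\gg\Lambda_{QCD}$. The same applies to absorption, which is
related to emission in the reversed transition. Both $({\rm H}_1)$ and $({\rm H}_0)$ are therefore
expected to hold with room to spare. We do not prove them from the QCD Lagrangian. They are
assumptions of the same kind as those behind the Baldin~\cite{Baldin} and
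Gerasimov-Drell-Hearn~\cite{GDH} sum rules.

\subsection{Derivation}
\label{sec:derivation}
We slice \cref{eq:M} into the null planes $k\cdot x=y$,
\begin{equation}
M(\lambda)=i\int\dd y\,e^{i\lambda y}\phi(y),\qquad
\phi(y)=\int\dd^4x\,\delta(y-k\cdot x)\,\langle f|{\rm T}\{\epsilon\cdot J(x)\,U\}|i\rangle .
\end{equation}
As for forward Compton scattering~\cite{GGT}, these integrals exist as distributions in $y$ because
QCD has no massless particles, so that amplitudes are regular in the photon virtuality at $k^2=0$.

A plane with $y>0$ does not meet the past light cone of the origin, and a plane with $y<0$ does not
meet the future one. By causality, the time-ordered product equals $JU$ on the former and $UJ$ on the
latter. Calling $\phi_+$ and $\phi_-$ the null-plane integrals of these two orderings, we have
\begin{equation}
\phi(y)=\phi_\pm(y)\quad\text{for}\quad\pm y>0 .
\label{eq:causal}
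\end{equation}
In the rest frame of $v$ the plane is $x^0=\hat k\cdot\vec x+y/\omega$. Translating $J(x)$ to
$x^0=0$ and using \cref{eq:g} gives
\begin{equation}
\int\dd^4x\,\delta(y-k\cdot x)\,\langle n'|\epsilon\cdot J(x)|n\rangle
=\frac1\omega\,e^{i(E_{n'}-E_n)y/\omega}\,g_{n'n},
\end{equation}
and likewise for $v'$. Inserting a complete set of states, we find
$\phi_\pm(y)=\int\dd\nu\,e^{-i\nu y}\rho_\pm(\nu)$, with
\begin{subequations}
\label{eq:rho}
\begin{align}
\rho_+(\nu)&=\sum_n g'_{fn}U_{ni}\;\delta\big(\nu\omega'-E_n+E_f\big),\\
\rho_-(\nu)&=\sum_n U_{fn}\,g_{ni}\;\delta\big(\nu\omega+E_n-E_i\big).
\end{align}
\end{subequations}
Only real-photon couplings appear. States in which the current annihilates into light hadrons while
the heavy hadron is a spectator do not contribute, since their total momentum cannot be light-like.

The spectral densities inherit the growth condition. Let $\bar M$ be defined as in \cref{eq:M} with
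anti-time ordering. The sum of the two ordered products is the anticommutator, so
$M+\bar M=2\pi i(\rho_++\rho_-)$. By $PT$ invariance, each element of $\bar M$ has the same modulus as
the element of $M$ with reversed spins. The energy is bounded below, so $\rho_+$ vanishes at large
negative $\nu$ and $\rho_-$ at large positive $\nu$. Hence $({\rm H}_s)$ implies that
$\nu^{-s}\rho_+$ and $\nu^{-s}\rho_-$ are separately square integrable at infinity.

For $s=0,1$ we now define
\begin{equation}
D_s(\lambda)=\frac{Q\,\cS\,U_{fi}}{\lambda}+\int_{\nu\ne0}\dd\nu\left(\frac{\lambda}{\nu}\right)^{s}
\left[\frac{\rho_+(\nu)}{\nu-\lambda-i0}+\frac{\rho_-(\nu)}{\lambda-\nu-i0}\right].
\label{eq:Ds}
\end{equation}
The first term is the contribution of the external multiplets, which sit at $\nu=0$. The integral
converges by the Cauchy-Schwarz inequality. For $s=0$ the two kernels are $i$ times the Fourier
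transforms of $\theta(\pm y)e^{-i\nu y}$. The factor $\lambda/\nu$ changes them only by
$\lambda$-independent terms, which are supported at $y=0$. By \cref{eq:causal}, $M-D_s$ is thus the
Fourier transform of a distribution supported at $y=0$. In other words, it is a polynomial in
$\lambda$.

To determine its degree, note that $\lambda^{-s}D_s$ is square integrable at large $|\lambda|$. Indeed,
any bounded range of $\nu$ contributes $\cO(1/\lambda)$, and the rest is the Hilbert transform of a
square-integrable function, which is again square integrable. By $({\rm H}_s)$, the polynomial
divided by $\lambda^s$ is also square integrable at infinity, so its degree is less than $s$.

For $s=1$ the polynomial is a constant. The integral in \cref{eq:Ds} vanishes as $\lambda\to0$, so the
constant is the magnetic term of \cref{eq:soft}. Setting $\lambda=1$, we conclude that under
$({\rm H}_1)$
\begin{equation}
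\boxed{\;\begin{aligned}
M=M_{soft}&+\sum_{n\ne f}\frac{\omega'}{E_n-E_f}\;\frac{g'_{fn}\,U_{ni}}{E_n-E_f-\omega'-i0}\\
&-\sum_{n\ne i}\frac{\omega}{E_n-E_i}\;\frac{U_{fn}\,g_{ni}}{E_n-E_i+\omega-i0}\,.
\end{aligned}\;}
\label{eq:main}
\end{equation}
No expansion in $k$ has been made, and no contact term is left undetermined. The formula applies to
any pair of multiplets, including all those of refs.~\cite{PTW,CP}. When $i$ and $f$ are ground
states, \cref{eq:Uprop} shows that the second sum contains the same IW functions as the first. These
are the functions that govern $\bar B\to X_c\ell\bar\nu$ or $\Lambda_b\to X_c\ell\bar\nu$.

As a check, take $v=v'$, so that $U=1$. For $f=i$ every term vanishes. For $f\ne i$ the term $n=i$ of the
first sum cancels the term $n=f$ of the second. The light degrees of freedom therefore do not radiate
at zero recoil, in agreement with ref.~\cite{YCY}.

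\subsection{Sum rules}
If $({\rm H}_0)$ holds, the polynomial vanishes and $M=D_0$. Comparing the $\cO(\lambda^0)$ term with
\cref{eq:soft} gives, for every recoil and photon direction,
\begin{equation}
\sum_{n\ne f}\frac{g'_{fn}U_{ni}}{E_n-E_f}+\sum_{n\ne i}\frac{U_{fn}g_{ni}}{E_n-E_i}
=i\left(U_{fi}\;\vec\mu_i\cdot\vec b-\vec\mu_f\cdot\vec b\,'\;U_{fi}\right).
\label{eq:SR0}
\end{equation}
If $({\rm H}_{-1})$ holds, then $\lambda D_0$ equals $\int\dd\nu\,(\rho_--\rho_+)$ plus a function that
is square integrable at infinity. The constant must vanish, so
\begin{equation}
\frac1{\omega'}\sum_{n\ne f}g'_{fn}U_{ni}-\frac1\omega\sum_{n\ne i}U_{fn}g_{ni}=Q\,\cS\,U_{fi}.
\label{eq:SR1}
\end{equation}

\subsection{\texorpdfstring{$1/m_Q$}{1/mQ} corrections}
\label{sec:1overM}
The static limit entered the derivation only through the form of the spectral densities. Consider the
QCD amplitude
\begin{equation}
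\mathcal A(k)=i\int\dd^4x\,e^{ik\cdot x}\,
\langle H_c(p')|{\rm T}\{\epsilon\cdot J_{em}(x)\,O(0)\}|H_b(p)\rangle,\qquad O=\bar c\,\Gamma b,
\end{equation}
where $J_{em}$ includes the heavy quarks and the states are normalized relativistically. We rescale
$k\to\lambda k$ at fixed $p$ and $p'$, letting the weak current absorb the momentum. \Cref{eq:causal} is
unchanged, and the delta functions in \cref{eq:rho} become $\delta[(p'+\nu k)^2-m_X^2]$ and
$\delta[(p-\nu k)^2-m_X^2]$. Their arguments are linear in $\nu$ because $k^2=0$. The rest of the
argument applies as it stands and gives, under $({\rm H}_1)$,
\begin{align}
\mathcal A=\mathcal A_{Low}
&+\sum_{X_c\ne H_c}\frac{2p'\cdot k}{m_{X_c}^2-m_{H_c}^2}\,
\frac{\langle H_c|\epsilon\cdot J_{em}|X_c\rangle\langle X_c|O|H_b\rangle}{m_{X_c}^2-(p'+k)^2-i0}\nn\\
&-\sum_{X_b\ne H_b}\frac{2p\cdot k}{m_{X_b}^2-m_{H_b}^2}\,
\frac{\langle H_c|O|X_b\rangle\langle X_b|\epsilon\cdot J_{em}|H_b\rangle}{m_{X_b}^2-(p-k)^2-i0}.
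\label{eq:finite}
\end{align}
The matrix elements include their disconnected parts and are evaluated at the on-shell momenta
\begin{equation}
p_{X_c}=p'+\frac{m_{X_c}^2-m_{H_c}^2}{2p'\cdot k}\,k,\qquad
p_{X_b}=p+\frac{m_{X_b}^2-m_{H_b}^2}{2p\cdot k}\,k .
\end{equation}
Here $\mathcal A_{Low}$ stands for the $\cO(\lambda^{-1})$ and $\cO(\lambda^0)$ terms, which are fixed by
the non-radiative form factors and the static moments~\cite{Low,BKroll,AD}. For spinless hadrons with
charges $e_B$, $e_D$ and $F=\langle D|O|\bar B\rangle$, it reads
\begin{equation}
\mathcal A_{Low}=e_B\left[\frac{\epsilon\cdot p}{p\cdot k}\left(1-k\cdot\partial_p\right)
+\epsilon\cdot\partial_p\right]F
-e_D\left[\frac{\epsilon\cdot p'}{p'\cdot k}\left(1+k\cdot\partial_{p'}\right)
-\epsilon\cdot\partial_{p'}\right]F .
\end{equation}

The growth condition has independent support in this case. At large $\lambda$ and generic photon
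direction, the virtuality of the weak current grows linearly with $\lambda$. This is the kinematics of
deeply virtual Compton scattering, where factorization gives an amplitude that is constant up to
logarithms~\cite{DVCS}. Such a behavior satisfies $({\rm H}_1)$, though not $({\rm H}_0)$.

\Cref{eq:finite} contains all $1/m_{b,c}$ corrections. In particular, the hyperfine partners now belong
to the sums. For $\bar B\to D$, the $D^*$ term is proportional to $\omega'/(m_{D^*}-m_D-\omega')$, as
in pole models~\cite{BK}. It reproduces the static magnetic term only for $\omega'\gg m_{D^*}-m_D$.

\section{Beyond sub-leading soft order}
\label{sec:beyond}
We return to the static limit and take both $i$ and $f$ to be the ground state, labeled $0$. Let
$\Delta_n=E_n-E_0$, and let $\Delta$ be the smallest $\Delta_n>0$ among the states that $U$ can
produce. For $\omega,\omega'<\Delta$, expanding \cref{eq:main} gives every term of the soft expansion:
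\begin{equation}
[M]_p=\sum_{n\ne0}\frac{\omega'^{\,p}\,g'_{0n}U_{n0}+(-\omega)^p\,U_{0n}g_{n0}}{\Delta_n^{p+1}},
\qquad p\ge1,
\label{eq:allorders}
\end{equation}
where $[M]_p$ denotes the $\cO(k^p)$ term.

\subsection{Truncation error}
The remainder of this expansion can be bounded by two inclusive quantities,
\begin{equation}
P=\sum_{n\ne0}\frac{g_{0n}g_{0n}^\dagger}{\Delta_n^3},\qquad
I(w)=\sum_{n\ne0}\frac{U_{n0}^\dagger U_{n0}}{\Delta_n}.
\end{equation}
Both are multiples of the identity in spin space. For $j=1/2$ this follows because $P$ commutes with
the reflections along $\vec\epsilon$ and $\vec b$, while $I$ commutes with all reflections in planes
containing the $z$ axis.

The photoabsorption cross section is
$\sigma_\gamma(\omega)=(4\pi^2\alpha/\omega)\sum_{n\ne0}|g_{n0}|^2\delta(\omega-\Delta_n)$. By the Baldin
sum rule~\cite{Baldin}, $P$ is given by the electric and magnetic polarizabilities of the light degrees
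of freedom,
\begin{equation}
P=\frac1{4\pi^2\alpha}\int\frac{\dd\omega}{\omega^2}\,\sigma_\gamma(\omega)=\frac{\alpha_E+\beta_M}{2\alpha}.
\end{equation}
$I(w)$ is the first inverse moment of the inelastic excitation spectrum in non-radiative decays at
fixed $w$. It is the Bjorken sum~\cite{Bjorken,IW91} with an extra factor $1/\Delta_n$, which makes it
convergent in the ultraviolet.

Let $R_N=M-M_{soft}-\sum_{p=1}^N[M]_p$. From \cref{eq:main},
\begin{equation}
R_N=\sum_{n\ne0}\left[\left(\frac{\omega'}{\Delta_n}\right)^{N+1}\frac{g'_{0n}U_{n0}}{\Delta_n-\omega'}
+\left(-\frac{\omega}{\Delta_n}\right)^{N+1}\frac{U_{0n}g_{n0}}{\Delta_n+\omega}\right].
\end{equation}
Between any two normalized spin states, the Cauchy-Schwarz inequality gives
$\sum_n|g'_{0n}U_{n0}|/\Delta_n^2\le\sqrt{PI}$, and the same holds for $U_{0n}g_{n0}$. Using
$\Delta_n\ge\Delta$ in the remaining factors, we obtain for $\omega'<\Delta$
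\begin{equation}
\|R_N\|\le\sqrt{\frac{(\alpha_E+\beta_M)\,I(w)}{2\alpha}}\,
\left[\frac{\omega'\,(\omega'/\Delta)^N}{1-\omega'/\Delta}+\omega\left(\frac\omega\Delta\right)^N\right].
\label{eq:bound}
\end{equation}
For $N=0$ this bounds everything that is omitted at sub-leading soft order in the static limit,
contact terms included.

\subsection{Baryons}
For $\Lambda_b\to\Lambda_c$ there is a single SD function, $M=\varrho\,\cS$, and no magnetic term. The
operator $U$ produces only states of spin $L$ and natural parity with zero projection on $z$. Such a
state couples to the photon through the electric multipole E$L$, with $L\ge1$, whose angular
dependence is $P_L'(\cos\theta)\,\epsilon_z$. Hence
\begin{equation}
g'_{0n}U_{n0}=a_n(w)\,P_L'(\cos\theta')\,\epsilon'_z,\qquad
a_n(w)=\sqrt{\frac{2}{L(L+1)}}\;g_n\,t_n(w).
\end{equation}
Here $t_n$ is the non-zero entry of $U_{n0}$, and $g_n$ is normalized so that
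$\Gamma(n\to0\,\gamma)=4\alpha\Delta_ng_n^2/(2L+1)$. Time reversal makes $a_n$ real once the continuum is
described by standing waves. The polar angles of the photon in the two rest frames are
\begin{equation}
\cos\theta=\frac{w-\omega'/\omega}{u},\qquad\cos\theta'=\frac{\omega/\omega'-w}{u}.
\end{equation}
The opposite ordering follows from \cref{eq:Uprop}, which reverses the $z$ axis:
$U_{0n}g_{n0}=-a_nP_L'(-\cos\theta)\,\epsilon_z$. For polarization vectors that are transverse in the
respective frames, $\epsilon_z=\omega'\cS/u$ and $\epsilon_z'=\omega\,\cS/u$. \Cref{eq:main} then becomes
\begin{equation}
\varrho(w,\omega,\omega')=Q\,\zeta(w)+\frac{\omega\omega'}{u}\sum_{n\ne0}\frac{a_n(w)}{\Delta_n}
\left[\frac{P_L'(\cos\theta')}{\Delta_n-\omega'-i0}+\frac{P_L'(-\cos\theta)}{\Delta_n+\omega}\right].
\label{eq:baryon}
\end{equation}

The first term is the complete result through sub-leading soft order~\cite{CP}. The first correction is
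$c(w)\,\omega\omega'$, which in \hhchpt\ comes from the contact operator
$F_{\mu\nu}v^\mu v'^\nu\,\overline{\mathcal T}_{v'}\Gamma\mathcal T_v$. Its coefficient is now determined:
\begin{equation}
c(w)=\frac1u\sum_{n\ne0}\frac{a_n(w)}{\Delta_n^2}\left[P_L'(\cos\theta')+P_L'(-\cos\theta)\right].
\label{eq:c}
\end{equation}
The difference $M-Q\zeta\cS$ is analytic at $k=0$, so its linear term is a polynomial in $k$. The
right-hand side of \cref{eq:c} is therefore independent of the photon direction, which is a further
constraint on the $a_n$.

Near zero recoil $t_n=\cO(u^L)$, and we expand the sums term by term, as is done for the Bjorken sum
rule. Only the $P$ waves survive. Writing $g_n=\Delta_nd_n$, with $d_n$ the E1 transition moment, we get
\begin{equation}
\varrho\big|_{w=1}=Q+\sum_n 2\Delta_nd_n\sigma_n(1)\,\frac{\omega^2}{\Delta_n^2-\omega^2-i0},\qquad
c(1)=2\sum_n\frac{d_n\sigma_n(1)}{\Delta_n}.
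\label{eq:baryon0}
\end{equation}
If a single $P$-wave level dominates and $\vec\epsilon\parallel\vec u$, this saturates \cref{eq:bound}
for $N=0$ at leading order in $u$ and $\omega$. The constant in that bound is therefore optimal.

Under $({\rm H}_{-1})$, \cref{eq:SR1} gives in addition
\begin{equation}
2\sum_n\Delta_nd_n\sigma_n(1)=Q=\tfrac13 .
\label{eq:SRbaryon}
\end{equation}
For orientation only, suppose that the lowest doublet, with $\Delta_1\simeq0.33$~GeV, saturates these
sums. Then $\varrho=Q\Delta_1^2/(\Delta_1^2-\omega^2)$, and the light-quark amplitude exceeds its
soft limit by $10\%$ at $\omega=100$~MeV and by about $60\%$ at $200$~MeV.

\subsection{Mesons}
For $\bar B\to D^{(*)}$ at general recoil, the four SD functions are given by
\cref{eq:main,eq:allorders}. We now make them explicit at first order in $u$. In this limit
$U=1-i\vec u\cdot\vec K$, where $\vec K$ is a Hermitian polar vector by \cref{eq:Uprop} and parity. It
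connects the ground state only to the $j^P=\frac12^+$ and $\frac32^+$ multiplets. By \cref{eq:IW},
\begin{equation}
\vec K_{0n}=\tau_n\vec\Sigma_n,\qquad
\Sigma_n^a\Sigma_n^{b\,\dagger}=A_n\delta^{ab}+iB_n\varepsilon^{abc}\sigma^c,\qquad
(A_n,B_n)=\begin{cases}(1,1)&j_n=\frac12,\\(2,-1)&j_n=\frac32,\end{cases}
\label{eq:Sigma}
\end{equation}
where $\tau_n$ is the IW function at $w=1$ and $\vec\Sigma_n$ are spin transition matrices.

These states couple to the photon through an E1 moment $d_n$ and, for $j_n=\frac32$, an M2 moment
$\kappa_n$ (see also ref.~\cite{KPS}):
\begin{equation}
g_{0n}=i\Delta_nd_n\,\vec\epsilon\cdot\vec\Sigma_n+\Delta_n^2\kappa_n
\left[(\vec\sigma\cdot\hat k)(\vec b\cdot\vec\Sigma_n)+(\vec\sigma\cdot\vec b)(\hat k\cdot\vec\Sigma_n)\right].
\label{eq:gP}
\end{equation}
The parameters $\tau_n$, $d_n$ and $\kappa_n$ are real by time reversal, and the E1 width is
$4\alpha\Delta_n^3d_n^2$. We introduce the two spin structures
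\begin{equation}
X_\pm=(\vec\sigma\cdot\hat k)(\vec b\cdot\vec u)\pm(\vec\sigma\cdot\vec b)(\hat k\cdot\vec u),
\qquad X_-=\vec\sigma\cdot(\vec\epsilon\times\vec u).
\end{equation}
Multiplying out \cref{eq:Sigma,eq:gP} gives
\begin{equation}
g_{0n}U_{n0}=\Delta_nd_n\tau_n\left(A_n\,\vec\epsilon\cdot\vec u+iB_nX_-\right)
-3i\Delta_n^2\kappa_n\tau_nX_+\equiv G_n,\qquad U_{0n}g_{n0}=-G_n^\dagger .
\label{eq:Gn}
\end{equation}

For the soft terms we write $\vec\mu=\mu\vec\sigma$, so that the static $B^*\to B\gamma$ width is
$\frac43\alpha\mu^2\omega^3$. Aberration gives $\vec b\,'=\vec b+\hat k\,(\vec b\cdot\vec u)$, and
\cref{eq:soft} becomes
\begin{equation}
M_{soft}=Q\,\frac{\vec\epsilon\cdot\vec u}{\omega}-\frac i2\,\mu\,(X_-+X_+).
\label{eq:softmeson}
\end{equation}
Since $G_n=\cO(u)$, we may set $\omega'=\omega$ in the sums of \cref{eq:main}, away from the immediate
vicinity of a narrow resonance. The result is
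\begin{subequations}
\label{eq:meson}
\begin{align}
M&=\cF_1\,\frac{\vec\epsilon\cdot\vec u}{\omega}-\frac i2\,\cF_2\,X_--\frac i2\,\cF_3\,X_++\cO(u^2),\\
\cF_1&=Q+\sum_n2A_n\Delta_nd_n\tau_n\,\frac{\omega^2}{\Delta_n^2-\omega^2-i0},\\
\cF_2&=\mu-\sum_n4B_nd_n\tau_n\,\frac{\omega^2}{\Delta_n^2-\omega^2-i0},\\
\cF_3&=\mu+\sum_{j_n=3/2}12\Delta_n\kappa_n\tau_n\,\frac{\omega^2}{\Delta_n^2-\omega^2-i0}.
\end{align}
\end{subequations}
At this order in the recoil, the whole $\cO(k)$ term is one spin-independent number,
$2\sum_nA_nd_n\tau_n/\Delta_n$. The magnetic terms are first corrected at $\cO(k^2)$.

Finally, we insert \cref{eq:Gn,eq:softmeson} into \cref{eq:SR0} and compare the coefficients of
$X_\mp$. Under $({\rm H}_0)$ this gives two expressions for the magnetic moment,
\begin{equation}
\mu=4\sum_{j_n=3/2}d_n\tau_n-4\sum_{j_n=1/2}d_n\tau_n
=12\sum_{j_n=3/2}\Delta_n\kappa_n\tau_n .
\label{eq:SRmu}
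\end{equation}
Under $({\rm H}_{-1})$, \cref{eq:SR1} gives the charge,
\begin{equation}
Q=2\sum_{j_n=1/2}\Delta_nd_n\tau_n+4\sum_{j_n=3/2}\Delta_nd_n\tau_n .
\label{eq:SRQ}
\end{equation}
\Cref{eq:SRmu} ties the coupling measured in $D^*\to D\gamma$ to $D^{**}\to D^{(*)}\gamma$ and
$\bar B\to D^{**}\ell\bar\nu$. We check all three relations in a constituent quark model in
\cref{app:model}.

\section{Discussion}
\label{sec:discussion}
We have shown that, given the growth condition $({\rm H}_1)$, radiative semileptonic amplitudes are
determined at every photon energy by non-radiative form factors and on-shell photon couplings. This
extends the result of ref.~\cite{CP} from two orders of the soft expansion to all of them. Functions
of three variables are replaced by functions of $w$ alone and by constants, all of which are defined by
other processes. The results for the individual modes are collected in \cref{tab:summary}.

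\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Mode & SD functions in~\cite{CP} & Independent & All orders in $k$ & Small recoil\\
\hline
$\Lambda_b\to\Lambda_c$ & 1 & 1 & \eqref{eq:baryon} & \eqref{eq:baryon0}\\
$\Lambda_b\to\Lambda_{c1}^{(*)}$ & 3 & 3 & \eqref{eq:main} & --\\
$\bar B\to D^{(*)}$ & 4 & 4 & \eqref{eq:main}, \eqref{eq:allorders} & \eqref{eq:meson}\\
$\bar B\to(D_0^*,D_1^*)$ & 4 & 4 & \eqref{eq:main} & --\\
$\bar B\to(D_1,D_2^*)$ & 10 & 8 & \eqref{eq:main} & --\\
\hline
\end{tabular}
\caption{Number of SD functions in the static limit, and the equations that determine them. At finite
quark masses all modes are described by \cref{eq:finite}.}
\label{tab:summary}
\end{table}

The representation involves infinitely many intermediate states, and a numerical prediction requires
truncating the sums. For the ground-state modes the truncation is under control: the argument leading
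to \cref{eq:bound} applies to any subset of states, with $P$, $I$ and $\Delta$ restricted to that subset.
The sum rules in \cref{eq:SRbaryon,eq:SRmu,eq:SRQ} test how well the lowest states saturate. They also
constrain the signs of the products $d_n\tau_n$ and $\kappa_n\tau_n$, which decay rates do not fix.

Three limitations should be kept in mind. First, the conditions $({\rm H}_s)$ are assumed, and
$({\rm H}_{-1})$, which enters only the charge sum rules, is considerably stronger than the other two.
Second, excited final states require IW functions between excited multiplets, and the narrow-width
approximation is poor for the broad $D^{1/2^+}$ doublet. Third, we have treated only real emission and
have not attempted a fit to data. For charm the $1/m_c$ corrections are sizable, so
\cref{eq:finite} is the natural starting point for such a fit.

\appendix
\section{Redundant structures for \texorpdfstring{$D^{3/2^+}$}{D(3/2+)}}
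\label{app:identities}
In the trace formalism the amplitude is
${\rm Tr}[T_\sigma\overline{\cF}{}^\sigma_{v'}\Gamma\mathcal H_v]$, where the super-fields obey
\begin{equation}
\mathcal H_v\slashed v=-\mathcal H_v,\qquad
\slashed v'\,\overline{\cF}{}^\sigma_{v'}=-\overline{\cF}{}^\sigma_{v'},\qquad
\gamma_\sigma\overline{\cF}{}^\sigma_{v'}=v'_\sigma\overline{\cF}{}^\sigma_{v'}=0 .
\end{equation}
Let $\eta=\epsilon-k\,(\epsilon\cdot v)/\omega$ and $\eta'=\epsilon-k\,(\epsilon\cdot v')/\omega'$. Then
$\eta'-\eta=\cS k$, $v\cdot\eta'=\omega\cS$ and $v'\cdot\eta'=0$. The ten structures that multiply the
form factors $\hat\varrho^{(r)}$ of ref.~\cite{CP} are
\begin{gather}
T_1=\cS v_\sigma,\qquad T_2=v_\sigma\slashed\eta,\qquad T_{2'}=v_\sigma\slashed\eta',\qquad
T_3=v_\sigma\slashed k\slashed\epsilon,\qquad T_4=\eta_\sigma,\qquad T_{4'}=\eta'_\sigma,\nn\\
T_5=\epsilon_\sigma\slashed k-k_\sigma\slashed\epsilon,\qquad T_6=k_\sigma\slashed\eta,\qquad
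T_{6'}=k_\sigma\slashed\eta',\qquad T_7=k_\sigma\slashed k\slashed\epsilon .
\end{gather}

Denote antisymmetrized products of slashed vectors by square brackets, for example
$[abc]=\slashed a\slashed b\slashed c-(a\cdot b)\slashed c+(a\cdot c)\slashed b-(b\cdot c)\slashed a$.
The antisymmetrized product of five Dirac matrices vanishes in four dimensions. Expanding
$[v\,k\,\eta'\,v']\,\gamma_\sigma\overline{\cF}{}^\sigma_{v'}=0$ therefore gives
\begin{equation}
\big([v\,k\,v']\,\eta'_\sigma-[v\,\eta'\,v']\,k_\sigma+[k\,\eta'\,v']\,v_\sigma\big)\,
\overline{\cF}{}^\sigma_{v'}=0 .
\end{equation}
Setting $\slashed v'\to-1$ on the right, this reads $Z_\sigma\overline{\cF}{}^\sigma_{v'}=0$, with
\begin{equation}
Z_\sigma=\big(\omega+w\slashed k-\slashed v\slashed k-\omega'\slashed v\big)\eta'_\sigma
-\big(\omega\cS+w\slashed\eta'-\slashed v\slashed\eta'\big)k_\sigma
+\big(\omega'\slashed\eta'-\slashed k\slashed\eta'\big)v_\sigma .
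\end{equation}
We multiply on the left first by $\mathcal H_v$ and then by $\mathcal H_v\slashed k$, using
$\mathcal H_v\slashed k\slashed v=\mathcal H_v(2\omega+\slashed k)$ and
$\eta'_\sigma\slashed k=T_5+T_{6'}$. This yields two identities, valid inside the trace for any $\Gamma$:
\begin{subequations}
\begin{align}
T_3&=(w+1)\,T_5+\omega\,T_4+\omega'\,(T_{4'}+T_{2'}),\\
\omega\,T_6&=\omega'\,T_{6'}+(w-1)\,T_7+(\omega+\omega')\,T_5+2\omega\omega'\,T_{4'}-\omega'\,T_3 .
\end{align}
\end{subequations}
One can therefore set $\hat\varrho^{(3)}=\hat\varrho^{(6)}=0$, which leaves the eight functions required
by \cref{eq:count}.

\section{Quark model check}
\label{app:model}
Consider one slow constituent of mass $m_q$, charge $Q$ and magnetic moment $\mu\vec\sigma$, bound to
the source by a central potential. As for the Gerasimov-Drell-Hearn sum rule~\cite{BP}, the
spin-dependent relativistic corrections must be kept. The boost generator and the electric dipole
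operator are
\begin{equation}
\vec K=m_q\vec r+\frac{\vec p\times\vec\sigma}{4m_q},\qquad
\vec d=Q\,\vec r+\Big(\mu-\frac{Q}{4m_q}\Big)\frac{\vec p\times\vec\sigma}{m_q}.
\end{equation}
The coupling to the $P$ waves is the matrix element of
$i\Delta_n\,\vec\epsilon\cdot\vec d+\mu\Delta_n^2(\vec\sigma\cdot\vec b)(\hat k\cdot\vec r)$. We use
$\vec p_{0n}=-i\Delta_n\vec K_{0n}$ and $\vec\sigma\times\vec\Sigma_n=ic_n\vec\Sigma_n$, with $c_n=2$ for
$j_n=\frac12$ and $c_n=-1$ for $j_n=\frac32$. Comparison with \cref{eq:gP} gives
\begin{equation}
d_n=\frac{\tau_n}{m_q}\left[Q+\frac{c_n\Delta_n}{2}\Big(\frac Q{m_q}-\mu\Big)\right],\qquad
\kappa_n=\frac{\mu\,\tau_n}{2m_q}.
\end{equation}
The commutator $[K^a,K^b]$ and the Thomas-Reiche-Kuhn sum rule give, respectively,
\begin{equation}
\sum_{j_n=3/2}\tau_n^2-\sum_{j_n=1/2}\tau_n^2=\frac14,\qquad
\sum_{j_n=1/2}\Delta_n\tau_n^2=\sum_{j_n=3/2}\Delta_n\tau_n^2=\frac{m_q}6 ,
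\end{equation}
the first being Uraltsev's sum rule~\cite{Uraltsev}. At leading order in the constituent velocity, the
two sums in \cref{eq:SRmu} and the sum in \cref{eq:SRQ} are then
\begin{equation}
\frac Q{m_q}-\Big(\frac Q{m_q}-\mu\Big)=\mu,\qquad
12\,\frac{\mu}{2m_q}\,\frac{m_q}6=\mu,\qquad
(2+4)\,\frac Q{m_q}\,\frac{m_q}6=Q .
\end{equation}
All three relations hold for arbitrary $Q$, $\mu$ and potential.

\end{document}
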